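# A Short Completeness Proof for Nested Sequents for Quantified Modal Logics with Equality via Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and Orlandelli recently gave cut-free nested sequent systems for quantified modal logics with equality, inner and outer domains, and any combination of seriality, path and domain conditions. We give a short, self-contained proof of their completeness theorem. Each rule is read as a closure condition on a set of facts, and one argument produces a set satisfying all these conditions, from which a counter-model is read off. No search tree, limit propagation graph or admissibility lemma is needed. We also show that the accompanying soundness theorem fails for some logics, determine which ones, and repair the rule responsible. Cut admissibility follows for all the original systems and all the repaired ones.

## §1. Introduction

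Nested sequents, which go back to Bull [4] and Kashima [7] and were developed by Brünnler [3], arrange ordinary sequents in a tree. Lyon and Orlandelli [10] use them for a large family of quantified modal logics (QMLs) with equality. Their sequents carry terms, which record what exists at a world, and their rules move terms and formulae along paths specified by a grammar. Their main result is that these systems are sound and cut-free complete [10, Theorems 3.14 and 3.15]. They also prove that cut is admissible [10, Theorem 4.8].

Three methods have been used for results of this kind. Lyon [8] transforms labeled calculi into nested ones by eliminating relational rules. The conference paper [9] combines syntactic cut-elimination with the completeness of axiom systems. The proof in [10] is direct. It runs a search procedure with a stage for each rule, selects an infinite branch by König's lemma, and builds a model from the limit tree and limit propagation graph of that branch. Tokuo [13] also uses an infinite fair branch, for multimodal logics with constant domains and no equality.

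Our proof is direct too, but it treats all rules at once. The contributions are these.

1. We prove completeness for every set of frame conditions considered in [10]. The search procedure is replaced by one paragraph (Lemma 3.5), based on the observation that a formula deleted by a rule is of no use to any other rule.

2. We shorten the verification of the counter-model. Its accessibility relation is an increasing union of finite relations that already satisfy the path conditions. Its inner domains are images under a single quotient map, so the rule of [10] for replacing equals in signatures is not needed.

3. We show that the domain propagation rule of [10] is unsound for some logics, including that of Euclidean frames with increasing domains. We prove the soundness theorem of [10] in every case in which it is true, and a repaired version in all cases.

4. We obtain cut admissibility for all these systems without lemmas on substitution, weakening, invertibility, contraction or shifting. This argument is semantic. It does not give the reduction procedure or the height bounds of [10, §4].

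The underlying ideas are not new. Saturated sets are due to Hintikka [6], and listing tasks with infinite repetition is a standard device (see, e.g., [11]). Fitting [5] relates nested sequents to sets of prefixed formulae. Our reading of the rules is that of coherent logic [1], and the observation in (1) is a form of the persistence property isolated by Blanchette, Popescu and Traytel [2]. The link between grammars and Horn closure in Lemma 2.2 is known (cf. [12, 13]), and our term model is a variant of that in [10]. No result of these works is assumed below.

**Paper Organization.** Section 2 fixes the logics and grammars. Section 3 defines the repaired systems and proves them sound and complete. Section 4 deduces the results for the original systems and for cut, and Section 5 concludes.

## §2. Preliminaries

### 2.1. Syntax and Semantics

We use the language and models of [10]. There are denumerably many variables and constants, together called *terms*, and countably many predicates. The *positive literals* are $P(\vec t)$ and $t=s$, and the *negative literals* are $\neg P(\vec t)$ and $t\neq s$. Formulae are built from literals with $\lor,\land,\exists,\forall,\Diamond,\Box$, and are identified up to renaming of bound variables. We write $\dot\neg\varphi$ for the De Morgan dual of $\varphi$ and $\varphi(t/x)$ for capture-avoiding substitution.

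**Definition 2.1 (Frame, Model).** A *frame* consists of a non-empty set $\mathcal W$ of worlds, a relation $\mathcal R$ on $\mathcal W$, a non-empty *outer domain* $\mathcal U$, and an *inner domain* $\mathcal D_w\subseteq\mathcal U$ for each world $w$. A *model* adds a relation $\mathcal I_w(P)\subseteq\mathcal U^n$ for each $n$-ary predicate and an object $\mathcal I_w(a)\in\mathcal U$ for each constant, with $\mathcal I_w(a)=\mathcal I_u(a)$ whenever $w\mathcal Ru$.

An *assignment* $\sigma$ maps variables into $\mathcal U$. The *value* at $w$ of a variable $x$ is $\sigma(x)$, and that of a constant $a$ is $\mathcal I_w(a)$. Truth at $w$ under $\sigma$ is defined as usual: equality is identity of values, quantifiers range over $\mathcal D_w$, and modalities range over the $\mathcal R$-successors of $w$. Since terms keep their values along $\mathcal R$, the formula $\varphi(t/x)$ is true at $w$ iff $\varphi$ is true there when $x$ is assigned the value of $t$.

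### 2.2. Quantified Modal Logics

Throughout, $\mathcal C$ is an arbitrary set of conditions from the following list, and a *$\mathcal C$-model* is a model whose frame satisfies them.

- $\mathbf D$: every world has a successor.
- $\mathbf G(n,k)$, for $n,k\geq0$: if $w\mathcal R^nu$ and $w\mathcal R^kv$, then $u\mathcal Rv$. These are the *path conditions*.
- $\mathbf{ID}$: if $w\mathcal Ru$, then $\mathcal D_w\subseteq\mathcal D_u$.
- $\mathbf{DD}$: if $w\mathcal Ru$, then $\mathcal D_u\subseteq\mathcal D_w$.
- $\mathbf{NE}$: every $\mathcal D_w$ is non-empty.
- $\mathbf{CD}$: every $\mathcal D_w$ equals $\mathcal U$.

### 2.3. Grammar-Theoretic Preliminaries

We use strings over two letters, $\mathsf f$ (forward) and $\mathsf b$ (backward). Each $\mathbf G(n,k)\in\mathcal C$ contributes the productions
$$\mathsf f\longrightarrow\mathsf b^n\mathsf f^k,\qquad \mathsf b\longrightarrow\mathsf b^k\mathsf f^n.$$
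Let $L(X)$ be the set of strings derivable from the letter $X$ in zero or more steps.

For a relation $E$ on a set $V$, put $E_{\mathsf f}=E$ and $E_{\mathsf b}=E^{-1}$. Define $E_\alpha$ for a string $\alpha$ by composing from left to right, the empty string giving the identity on $V$. Set
$$\widehat E=\bigcup_{\alpha\in L(\mathsf f)}E_\alpha .$$
Reversing a string and swapping the two letters inverts $E_\alpha$ and interchanges the two productions above. Hence
$$\widehat E^{-1}=\bigcup_{\alpha\in L(\mathsf b)}E_\alpha. \tag{1}$$

**Lemma 2.2.** *$\widehat E$ is the least relation on $V$ that contains $E$ and satisfies the path conditions in $\mathcal C$.*

*Proof.* A relation $Q$ satisfies $\mathbf G(n,k)$ iff $Q_{\mathsf b^n\mathsf f^k}\subseteq Q_{\mathsf f}$, or equivalently, taking inverses, iff $Q_{\mathsf b^k\mathsf f^n}\subseteq Q_{\mathsf b}$.

We have $E\subseteq\widehat E$ because $\mathsf f\in L(\mathsf f)$. Let $\mathbf G(n,k)\in\mathcal C$. By (1), a pair in $(\widehat E)_{\mathsf b^n\mathsf f^k}$ lies in $E_\alpha$ for some $\alpha\in L(\mathsf b)^nL(\mathsf f)^k\subseteq L(\mathsf f)$. So $\widehat E$ satisfies $\mathbf G(n,k)$.

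If $Q\supseteq E$ satisfies the path conditions, then applying a production to $\alpha$ can only shrink $Q_\alpha$. Thus $E_\alpha\subseteq Q_\alpha\subseteq Q$ for all $\alpha\in L(\mathsf f)$. ∎

## §3. Nested Sequent Systems

A *nested sequent* $\mathcal G$ is a finite rooted tree $(V,E)$ in which each node carries a finite multiset of terms (its *signature*) and a finite multiset of formulae. Nodes are taken from a denumerable set of *names*, and edges point from parent to child. In linear notation, children are enclosed in square brackets.

**Definition 3.1 (Facts).** The set $F(\mathcal G)$ of *facts* of $\mathcal G$ consists of the expressions

- $w$, for each $w\in V$;
- $w\leadsto u$, for each $(w,u)\in\widehat E$;
- $w:t$ and $w:\varphi$, for each term $t$ and formula $\varphi$ carried by $w$.

**Definition 3.2 (Sequent Semantics).** Let $\mathcal M$ be a model, $\sigma$ an assignment, and $\iota$ a map from names to worlds. The triple $(\mathcal M,\sigma,\iota)$ *realizes*

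- $w$ always;
- $w\leadsto u$ if $\iota(w)\mathcal R\iota(u)$;
- $w:t$ if the value of $t$ at $\iota(w)$ lies in $\mathcal D_{\iota(w)}$;
- $w:\varphi$ if $\varphi$ is *false* at $\iota(w)$.

It *refutes* $\mathcal G$ if it realizes $w\leadsto u$ for all $(w,u)\in E$, and all facts of $\mathcal G$ of the forms $w:t$ and $w:\varphi$. We call $\mathcal G$ *$\mathcal C$-valid* if it has no refutation in a $\mathcal C$-model. This is the notion of validity in [10, Definition 3.2].

| Rule | Trigger | Outcomes | Proviso |
|---|---|---|---|
| $\mathsf{ax}$ | $w:N,\ \ w:\dot\neg N$ | none | |
| $\lor^*$ | $w:\varphi\lor\psi$ | $\{w:\varphi,\ w:\psi\}$ | |
| $\land^*$ | $w:\varphi\land\psi$ | $\{w:\varphi\}$ or $\{w:\psi\}$ | |
| $\exists$ | $w:\exists x\varphi,\ \ w:t$ | $\{w:\varphi(t/x)\}$ | |
| $\forall^*$ | $w:\forall x\varphi$ | $\{w:y,\ w:\varphi(y/x)\}$ | |
| $\Diamond$ | $w:\Diamond\varphi,\ \ w\leadsto u$ | $\{u:\varphi\}$ | |
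| $\Box^*$ | $w:\Box\varphi$ | $\{w\leadsto v,\ v:\varphi\}$ | |
| $\mathsf{ref}$ | $w$ | $\{w:t\neq t\}$ | |
| $\mathsf{rep}$ | $w:t\neq s,\ \ w:N(t/z)$ | $\{w:N(s/z)\}$ | trigger facts distinct |
| $\mathsf{rig}$ | $w:t\neq s,\ \ u$ | $\{u:t\neq s\}$ | $w,u$ distinct |
| $\mathsf d$ | $w$ | $\{w\leadsto v\}$ | $\mathbf D\in\mathcal C$ |
| $\mathsf{id}$ | $w:t,\ \ w\leadsto u$ | $\{u:t\}$ | $\mathbf{ID}\in\mathcal C$; $w,u$ distinct |
| $\mathsf{dd}$ | $w:t,\ \ u\leadsto w$ | $\{u:t\}$ | $\mathbf{DD}\in\mathcal C$; $w,u$ distinct |
| $\mathsf{nd}$ | $w$ | $\{w:y\}$ | $\mathbf{NE}\in\mathcal C$ |
| $\mathsf{cd}$ | $w$ | $\{w:t\}$ | $\mathbf{CD}\in\mathcal C$ |

*Figure 1. The system $\mathsf{NQ}(\mathcal C)$. Here $N$ is a negative literal. The variable $y$ and the name $v$ are called witnesses.*

**Definition 3.3 (Nested Sequent Systems).** A *clause* is a row of Figure 1 in which all parameters except the witness are fixed and the proviso holds. It *applies* to $\mathcal G$ if its trigger is included in $F(\mathcal G)$. It then yields an inference with conclusion $\mathcal G$ and one premise for each outcome, formed as follows.

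1. If there is a witness, choose it fresh: $y$ is not free in any formula or signature of $\mathcal G$, and $v$ is a new name, attached as a child of $w$.
2. Add the terms and formulae of the outcome to the nodes indicated.
3. If the row is starred, delete one occurrence of the trigger formula from $w$.

We write $\mathsf{NQ}(\mathcal C)\vdash\mathcal G$ if $\mathcal G$ is the root of a finite tree of inferences whose leaves are instances of $\mathsf{ax}$.

The table is just another notation for the usual rules. For example, the rows $\exists$, $\forall$ and $\Box$ are
$$\frac{\mathcal G\{t,\exists x\varphi,\varphi(t/x)\}}{\mathcal G\{t,\exists x\varphi\}}\qquad\quad\frac{\mathcal G\{y,\varphi(y/x)\}}{\mathcal G\{\forall x\varphi\}}\ (y\text{ fresh})\qquad\quad\frac{\mathcal G\{[\varphi]\}}{\mathcal G\{\Box\varphi\}}.$$
Every inference of $\mathsf{NQ}(\mathcal C)$ is an inference of the corresponding system of [10], as we check in Section 4.1.

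### 3.1. Soundness and Completeness

**Theorem 3.4 (Soundness).** *If $\mathsf{NQ}(\mathcal C)\vdash\mathcal G$, then $\mathcal G$ is $\mathcal C$-valid.*

*Proof.* Let $(\mathcal M,\sigma,\iota)$ refute the conclusion $\mathcal G$ of an inference, where $\mathcal M$ is a $\mathcal C$-model. It suffices to refute a premise in $\mathcal M$.

The relation $\{(w,u)\in V^2\mid\iota(w)\mathcal R\iota(u)\}$ contains $E$ and inherits the path conditions from $\mathcal R$. By Lemma 2.2 it contains $\widehat E$. So all of $F(\mathcal G)$ is realized, including the trigger. In particular, the rule is not $\mathsf{ax}$. Also, since the tree is connected, each term has the same value at all the worlds $\iota(w)$ with $w\in V$.

For $\lor,\land,\exists,\Diamond,\mathsf{ref},\mathsf{rep},\mathsf{rig}$, an outcome is now realized by the definition of truth. For $\mathsf{id},\mathsf{dd},\mathsf{cd}$, it is realized by the corresponding frame condition. The other four rules have a witness:

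- For $\forall$, reset $\sigma(y)$ to a counterexample to $\forall x\varphi$ in $\mathcal D_{\iota(w)}$. For $\mathsf{nd}$, use any element of $\mathcal D_{\iota(w)}$.
- For $\Box$, reset $\iota(v)$ to a successor of $\iota(w)$ at which $\varphi$ is false. For $\mathsf d$, use any successor.

This realizes the outcome, and by freshness the facts of $\mathcal G$ remain realized. In every case a premise is refuted. ∎

Call a set $H$ of facts *saturated* if, whenever it includes the trigger of a clause, it includes one of the outcomes, for some value of the witness if there is one. In particular, a saturated set includes no trigger of $\mathsf{ax}$. Put
$$\mathcal W_H=\{w\mid w\text{ is a name and }w\in H\},\qquad\mathcal R_H=\{(w,u)\mid(w\leadsto u)\in H\}.$$

**Lemma 3.5 (Saturation).** *If $\mathsf{NQ}(\mathcal C)\nvdash\mathcal G$, then there is a saturated $H\supseteq F(\mathcal G)$ such that all names occurring in $H$ lie in $\mathcal W_H$ and $(\mathcal W_H,\mathcal R_H)$ satisfies the path conditions in $\mathcal C$.*

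*Proof.* There are countably many clauses. List them as $c_0,c_1,\dots$, each infinitely often. We define unprovable sequents $\mathcal G_0=\mathcal G,\mathcal G_1,\dots$ as follows. If $c_i$ applies to $\mathcal G_i$, apply it and let $\mathcal G_{i+1}$ be an unprovable premise, which exists because $\mathcal G_i$ is unprovable. Otherwise let $\mathcal G_{i+1}=\mathcal G_i$. Put $H=\bigcup_iF(\mathcal G_i)$.

Let the trigger of a clause $c$ be included in $H$. If $c$ is applied at some step, then $H$ includes one of its outcomes. Suppose that it never is. A fact is lost only when a starred clause deletes its own trigger, and such a fact occurs in the trigger of no other clause. So no fact in the trigger of $c$ is ever lost. As the trigger is finite, $c$ applies to $\mathcal G_i$ for all large $i$, including some $i$ with $c_i=c$. This is a contradiction, so $H$ is saturated.

Finally, the trees of the $\mathcal G_i$ only grow. Thus $\mathcal W_H$ is the increasing union of their node sets, which contain all names used, and $\mathcal R_H$ is the increasing union of their relations $\leadsto$. The hypothesis of a path condition involves finitely many names and pairs. If it holds in the union, it therefore holds in some $\mathcal G_i$, where Lemma 2.2 gives the conclusion. ∎

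**Theorem 3.6 (Completeness).** *If $\mathcal G$ is $\mathcal C$-valid, then $\mathsf{NQ}(\mathcal C)\vdash\mathcal G$.*

*Proof.* Suppose that $\mathcal G$ is unprovable, and take $H$ from Lemma 3.5. Below, citing a rule means using saturation for that row of Figure 1.

Write $t\sim s$ if $(w:t\neq s)\in H$ for some $w\in\mathcal W_H$. By $\mathsf{rig}$, this then holds for every $w\in\mathcal W_H$. The relation $\sim$ is reflexive by $\mathsf{ref}$. Moreover, $t\sim s$ and $t\sim r$ imply $s\sim r$. This is reflexivity if $s$ and $r$ are the same term, and otherwise follows by $\mathsf{rep}$ with $N=(z\neq r)$ for a new variable $z$. So $\sim$ is an equivalence relation. Write $\bar t$ for the class of $t$.

Let $\mathcal M$ have worlds $\mathcal W_H$, relation $\mathcal R_H$, and the set of all classes as its outer domain, with
$$\mathcal D_w=\{\bar t\mid(w:t)\in H\},\qquad\mathcal I_w(P)=\{(\bar t_1,\dots,\bar t_n)\mid(w:\neg P(t_1,\dots,t_n))\in H\}.$$
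Put $\mathcal I_w(a)=\bar a$ and $\sigma(x)=\bar x$, so that every term $t$ has value $\bar t$ everywhere. The path conditions in $\mathcal C$ hold by Lemma 3.5. Those of $\mathbf D,\mathbf{ID},\mathbf{DD},\mathbf{NE},\mathbf{CD}$ that belong to $\mathcal C$ hold by $\mathsf d,\mathsf{id},\mathsf{dd},\mathsf{nd},\mathsf{cd}$, respectively. So $\mathcal M$ is a $\mathcal C$-model.

We show by induction on the length of $\chi$ that if $(w:\chi)\in H$, then $\chi$ is false at $w$ under $\sigma$.

- *Negative literals.* These are false by the definitions of $\sim$ and $\mathcal I_w$.

- *Positive literals.* If $t=s$ is true, then $(w:t\neq s)\in H$. If $P(\vec s)$ is true at $w$, then $(w:\neg P(\vec t))\in H$ for some $\vec t$ with $t_j\sim s_j$ for all $j$. Using $\mathsf{rep}$ on one argument at a time gives $(w:\neg P(\vec s))\in H$. So if $\chi$ were true, $H$ would include a trigger of $\mathsf{ax}$.

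- *The cases $\land,\forall,\Box$.* Saturation gives, respectively, one conjunct at $w$, a fact $w:\varphi(y/x)$ with $\bar y\in\mathcal D_w$, or a fact $v:\varphi$ with $w\mathcal R_Hv$. By the induction hypothesis this formula is false at the world indicated, so $\chi$ is false at $w$.

- *The cases $\lor,\exists,\Diamond$.* Saturation gives, respectively, both disjuncts at $w$, the fact $w:\varphi(t/x)$ for every $t$ with $(w:t)\in H$, or the fact $u:\varphi$ for every $u$ with $w\mathcal R_Hu$. By the induction hypothesis all these formulae are false at the worlds indicated. Every element of $\mathcal D_w$ is the value of such a $t$, so in each case $\chi$ is false at $w$.

Choose $\iota$ to be the identity on $\mathcal W_H$. Then $(\mathcal M,\sigma,\iota)$ realizes every fact in $H\supseteq F(\mathcal G)$, and so refutes $\mathcal G$. ∎

## §4. Proof-Theoretic Properties

### 4.1. The Original Systems

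Write $\mathsf{LO}(\mathcal C)$ for the system $\mathsf{NQ}^\circ_=.\mathsf K(\mathcal C)$ of [10, Figures 3 and 4]. It differs from $\mathsf{NQ}(\mathcal C)$ in three ways.

- It also allows $\mathsf{rep}$ on two occurrences of the same formula.
- It has a rule $\mathsf{rep}_d$ with trigger $w:t,\ w:t\neq s$ and outcome $\{w:s\}$.
- If $\mathcal C$ contains $\mathbf{ID}$ or $\mathbf{DD}$, it has a rule $\mathsf{dp}$ in place of $\mathsf{id}$ and $\mathsf{dd}$. Read upwards, $\mathsf{dp}$ copies a term from $w$ to a different node $u$, provided $(w,u)\in E_\alpha$ for some $\alpha\in K$.

Here $K$ is the set of all strings if $\mathcal C$ contains both $\mathbf{ID}$ and $\mathbf{DD}$. Otherwise $K$ consists of the strings derivable from $\mathsf f$ (for $\mathbf{ID}$) or from $\mathsf b$ (for $\mathbf{DD}$) by the productions of Section 2.3, together with $X\longrightarrow\varepsilon$ and $X\longrightarrow XX$ for both letters $X$.

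Let $\mathcal C^+=\mathcal C\cup\{\mathbf{ID},\mathbf{DD}\}$ if $\mathcal C$ contains one of these two conditions and some $\mathbf G(n,k)$ with $n\geq1$. Otherwise let $\mathcal C^+=\mathcal C$. Part (a) below is the completeness theorem of [10].

**Theorem 4.1.** *For every $\mathcal C$ and every nested sequent $\mathcal G$:*

*(a) if $\mathcal G$ is $\mathcal C$-valid, then $\mathsf{LO}(\mathcal C)\vdash\mathcal G$, even without $\mathsf{rep}_d$;*

*(b) $\mathsf{LO}(\mathcal C)\vdash\mathcal G$ iff $\mathcal G$ is $\mathcal C^+$-valid.*

*Proof.* (a) We have $L(\mathsf f)\subseteq K$ if $\mathbf{ID}\in\mathcal C$, and $L(\mathsf b)\subseteq K$ if $\mathbf{DD}\in\mathcal C$. By the definition of $\widehat E$ and (1), all instances of $\mathsf{id}$ and $\mathsf{dd}$ are instances of $\mathsf{dp}$. Now apply Theorem 3.6.

(b) If $\mathbf G(n,k)\in\mathcal C$ with $n\geq1$, then its productions and the erasing productions derive each letter from the other, so $K$ contains all strings. Hence $\mathsf{LO}(\mathcal C)=\mathsf{LO}(\mathcal C^+)$ for every $\mathcal C$, and (a) gives the direction from right to left.

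For the converse, we extend the proof of Theorem 3.4 for $\mathcal C^+$ to the additional inferences. In $\mathsf{rep}$ and $\mathsf{rep}_d$, the terms $t$ and $s$ have the same value, so the outcome is realized. For $\mathsf{dp}$ we need $\mathcal D_{\iota(w)}\subseteq\mathcal D_{\iota(u)}$. If $\mathcal C^+$ contains both $\mathbf{ID}$ and $\mathbf{DD}$, this holds because the tree is connected. If it contains just one, then all its path conditions have $n=0$, so each letter derives only its own powers. Then $u$ is a descendant of $w$ in the case of $\mathbf{ID}$ and an ancestor in the case of $\mathbf{DD}$, which gives the inclusion. ∎

In [10, Remark 2.8], $\mathcal C$ is assumed to be *closed*: it contains every listed condition that holds in all its frames. The next result determines when the soundness theorem stated there holds.

**Proposition 4.2.** *For closed $\mathcal C$, the system $\mathsf{LO}(\mathcal C)$ is sound for $\mathcal C$-models iff $\mathcal C^+=\mathcal C$.*

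*Proof.* If $\mathcal C^+=\mathcal C$, use Theorem 4.1(b). Otherwise $\mathcal C$ lacks one of $\mathbf{ID}$ and $\mathbf{DD}$, while $K$ contains all strings. The sequents
$$\exists x(x=y),[y]\qquad\text{and}\qquad y,[\exists x(x=y)]$$
are then provable by $\mathsf{dp},\exists,\mathsf{ref},\mathsf{ax}$, read upwards. If $\mathbf{DD}\notin\mathcal C$, closure gives a $\mathcal C$-model with worlds $w\mathcal Ru$ and an object $o\in\mathcal D_u\setminus\mathcal D_w$. Assigning $o$ to $y$ refutes the first sequent. If $\mathbf{ID}\notin\mathcal C$, the second is refuted in the same way. ∎

**Example 4.3.** Let $\mathcal C$ be the closure of $\{\mathbf G(1,1),\mathbf{ID}\}$. Take two worlds $w,u$ with $\mathcal R=\{(w,u),(u,u)\}$, $\mathcal D_w=\{0\}$ and $\mathcal D_u=\mathcal U=\{0,1\}$. This frame is Euclidean and satisfies $\mathbf{ID}$ but not $\mathbf{DD}$. So $\mathcal C^+\neq\mathcal C$, and $\mathsf{LO}(\mathcal C)$ is unsound. The cause is the derivation $\mathsf f\longrightarrow\mathsf{bf}\longrightarrow\mathsf b$, whose second step treats $\mathcal R$ as reflexive. By contrast, the special domain rule for Euclidean frames in [9] excludes the root.

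### 4.2. Admissibility of Cut

**Theorem 4.4.** *For every $\mathcal C$, the following rule is admissible in both $\mathsf{NQ}(\mathcal C)$ and $\mathsf{LO}(\mathcal C)$:*
$$\frac{\mathcal G\{\varphi\}\qquad\mathcal G\{\dot\neg\varphi\}}{\mathcal G\{\emptyset\}}\ \mathsf{cut}.$$

*Proof.* At any world one of $\varphi$ and $\dot\neg\varphi$ is false, so a refutation of the conclusion refutes a premise. Thus cut preserves $\mathcal C$-validity and $\mathcal C^+$-validity. By Theorems 3.4, 3.6 and 4.1(b), these coincide with provability in $\mathsf{NQ}(\mathcal C)$ and $\mathsf{LO}(\mathcal C)$, respectively. ∎

## §5. Conclusion

The completeness theorem of Lyon and Orlandelli follows from one lemma on grammars, one saturation argument and a term model. With domain propagation restricted to $\mathsf{id}$ and $\mathsf{dd}$, the systems are sound and cut-free complete for every set of the frame conditions considered, whether or not that set is closed.

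The saturation argument uses little about the rules: there are countably many clauses, their triggers are finite, and no clause deletes a fact needed by another. It may therefore also be useful for the extensions proposed in [10], such as varying outer domains and non-rigid terms.
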